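\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=2cm, bottom=2cm, left=2cm, right=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Srad}{S^{\mathrm{rad}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}

\numberwithin{equation}{section}
\begin{document}

\title{The Threshold $p=3n/(n+2)$ for Local Optimality of Radial Functions in the Sobolev Inequality Between the Gradient and the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

\begin{abstract}
This paper asks whether radial functions give the best constant in the inequality $S_p\|\nabla u\|_{np/(n-p)}\leq\|\Delta u\|_p$ on $\R^n$, $n\geq3$, $1<p<n$. Talenti's comparison theorem shows that they do when $p\leq 2n/(n+2)$. We prove that they do not when $p>3n/(n+2)$. This exponent is the exact threshold for local optimality: for $2n/(n+2)\leq p<3n/(n+2)$, the radial optimizers satisfy a local Bianchi-Egnell estimate, with the optimal power $\max\{2,p\}$ of the distance. On an interval of exponents reaching beyond Talenti's range we make the estimate global, which determines the best constant and all extremals there. Finally, we show that in dimension three the radial optimizers stop being global extremals strictly before they stop being local ones.
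\end{abstract}

\subsection{The Sobolev Inequality Between the Gradient and the Laplacian}

Throughout the paper, functions are real-valued, $n\geq3$, and
\[
1<p<n\,,\qquad q:=\frac{np}{n-p}\,,\qquad m:=\frac nq\,.
\]
A prime on an exponent denotes its H\"older conjugate. Let $\dot W^{2,p}$ be the completion of $C_c^\infty(\R^n)$ in the norm $\|\Delta u\|_p$. Its elements are functions modulo constants, $\Delta$ maps it isometrically onto $L^p$, and
\[
\nabla u=K\Delta u\,,\qquad K\phi(x):=\frac1{|\Sp^{n-1}|}\int_{\R^n}\frac{x-y}{|x-y|^n}\,\phi(y)\dd y\,.
\]
By the Hardy-Littlewood-Sobolev Inequality, $K:L^p\to L^q$ is bounded, with a norm that is locally bounded in $p$. Hence there is a largest constant $S_p>0$ such that
\begin{equation}\label{Sob}
S_p\|\nabla u\|_q\leq\|\Delta u\|_p\qquad\text{for all }u\in\dot W^{2,p}\,.
\end{equation}

If $u$ itself stands on the left hand side, with the appropriate exponent, then the integral kernel is positive and symmetric decreasing, and rearrangement reduces the problem to radial functions; see Lieb [9] and Lions [10]. The kernel of $K$ is odd and vector-valued, so that argument does not apply to (\ref{Sob}). Our question is for which $p$ its conclusion survives.

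\subsection{The Radial Problem}

For radial $u$, regard $r^{n-1}u'(r)$ as a function of $r^n$. Then (\ref{Sob}) becomes the inequality of Bliss [3], which gives the following
\begin{thm}[Radial Inequality]\label{RadThm}
Every radial $u\in\dot W^{2,p}$ satisfies $\Srad_p\|\nabla u\|_q\leq\|\Delta u\|_p$, with equality for
\[
U(x):=\int_0^{|x|}r(1+r^q)^{-m}\dd r\,.
\]
The constant is
\begin{equation}\label{Srad}
\Srad_p=\Lambda^{1/p}\left(\frac{|\Sp^{n-1}|\,\Gamma(m+1)\Gamma(n-m-1)}{q\,\Gamma(n)}\right)^{1/n},\qquad\Lambda:=n^{p-1}q(n-m-1)\,.
\end{equation}
\end{thm}
\noindent Musina [11] studied this radial problem together with its weighted and higher order versions. For $n>2p$ she also proved that $U$ gives, up to symmetries, the only nontrivial radial finite energy solution of the Euler-Lagrange equation. We write
\[
M:=\{cU(\lambda\,\cdot+x_0)\,|\,c\in\R,\ \lambda>0,\ x_0\in\R^n\}\,,\qquad\delta(u,M):=\inf_{V\in M}\|\Delta(u-V)\|_p\,.
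\]

\subsection{Talenti's Range and Bianchi and Egnell's Stability Estimate}

Two exponents will be important:
\[
p_0:=\frac{2n}{n+2}\quad(\text{that is, }q=2)\,,\qquad p_*:=\frac{3n}{n+2}\quad\Big(\text{that is, }q=\frac{3n}{n-1}\Big)\,.
\]
Talenti's comparison theorem [16] implies that
\begin{equation}\label{Tal}
\|K\phi\|_q\leq\|K\phi^*\|_q
\end{equation}
when $q\leq2$, where $\phi^*$ is the symmetric decreasing rearrangement of $|\phi|$. Consequently $S_p=\Srad_p$ for $p\leq p_0$. We have not found in the literature a determination of $S_p$ for $p>p_0$, or of the exponents for which $U$ is locally optimal. Among related second order inequalities, radial functions are known to give the best constant in the Hardy-Rellich Inequality for $n\geq5$, by Tertikas and Zographopoulos [17], and in a recent inequality of Frank, Ge, Wang, and Wei [8].

At $p=p_0$ we have $\|K\phi\|_2^2=\int\phi\,(-\Delta)^{-1}\phi$, so (\ref{Sob}) is dual to the sharp Sobolev Inequality $\|\psi\|_{2n/(n-2)}\leq C_n\|\nabla\psi\|_2$ of Aubin [1] and Talenti [15]. In particular, $S_{p_0}=\Srad_{p_0}=1/C_n$. We will need the stability theorem for that inequality from [2].
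\begin{thm}[Bianchi-Egnell]\label{BEThm}
There is a constant $c_n>0$ such that, for all $\psi\in\dot H^1(\R^n)$,
\[
C_n^2\|\nabla\psi\|_2^2-\|\psi\|_{2n/(n-2)}^2\geq c_n\inf_{c,\lambda,x_0}\big\|\nabla\big(\psi-c(1+|\lambda x+x_0|^2)^{-(n-2)/2}\big)\big\|_2^2\,.
\]
\end{thm}

\subsection{The Main Theorems}

Together with Talenti's result, our first two theorems decide for every $p\neq p_*$ whether $U$ is a local extremal of (\ref{Sob}).
\begin{thm}[Symmetry Breaking]\label{BreakThm}
Let $p_*<p<n$. Then $U$ is not a local minimizer of $\|\Delta u\|_p/\|\nabla u\|_q$ in $\dot W^{2,p}$. In particular $S_p<\Srad_p$, and no extremal of (\ref{Sob}) is radial about any point.
\end{thm}
\begin{thm}[Local Stability]\label{LocThm}
Let $p_0\leq p<p_*$. There are $\alpha,\delta_0>0$, depending only on $n$ and $p$, such that
\begin{equation}\label{Stab}
\|\Delta u\|_p-\Srad_p\|\nabla u\|_q\geq\alpha\,\delta(u,M)^{\max\{2,p\}}
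\end{equation}
whenever $\|\Delta u\|_p=1$ and $\delta(u,M)\leq\delta_0$. The power $\max\{2,p\}$ cannot be lowered.
\end{thm}
\noindent The third theorem gives the best constant past the range covered by Talenti's comparison.
\begin{thm}[Global Stability]\label{GlobThm}
There are $p_1\in(p_0,2)$ and $\alpha>0$, depending only on $n$, such that for $p_0\leq p\leq p_1$ the estimate (\ref{Stab}) holds for every $u$ with $\|\Delta u\|_p=1$. For these $p$, therefore, $S_p$ is given by (\ref{Srad}), and the extremals of (\ref{Sob}) are exactly the nonzero elements of $M$.
\end{thm}
\noindent The fourth theorem shows that $p_1$ cannot in general be taken close to $p_*$.
\begin{thm}[Dimension Three]\label{ThreeThm}
Let $n=3$, so that $p_*=9/5$. There is some $p_2<9/5$ such that $S_p<\Srad_p$ for all $p_2<p<3$. Thus, for $p_2<p<9/5$, the function $U$ is a local extremal, strict modulo symmetries, but not a global one.
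\end{thm}

These results do not settle the global symmetry problem for every $p$. The number $p_1$ comes from a compactness argument and is not explicit. Apart from Theorem \ref{ThreeThm}, we do not decide here whether $S_p=\Srad_p$ for $p_1<p\leq p_*$.

\subsection{Outline of the Proofs}

The exponent $p_*$ plays the role that the curve of Felli and Schneider [6] plays for the Caffarelli-Kohn-Nirenberg inequalities, where symmetry breaking was discovered by Catrina and Wang [4]. In that setting the second variation is of second order and can be diagonalized. Ours is of fourth order, and we do not compute its spectrum. The remaining sections proceed as follows.

\textit{The Second Variation in Logarithmic Coordinates:} We write a nonradial perturbation as $|\nabla U|$ times a displacement of the level sets of $U$. On spherical harmonics of degree one, translation invariance lowers the order of the second variation. What remains is a square plus a term whose coefficient has the sign of $3n-(n-1)q$. This identity is the main new point of the paper.

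\textit{Proof of Theorem \ref{BreakThm}:} We truncate a function on which the square vanishes.

\textit{$T_p$ Is a Compact Operator} and \textit{The Nullspace of the Second Variation:} These two sections give a spectral gap for $p<p_*$. Obtaining a gap from compactness and an analysis of the nullspace in logarithmic coordinates, without diagonalizing, is also the route taken by Seuffert [12] for a weighted first order inequality.

\textit{Proof of Theorem \ref{LocThm}:} We pass from the gap to a nonlinear estimate, following the scheme of [2]. The power $\max\{2,p\}$ and the examples showing its optimality are analogous to those for the first order $L^p$ Sobolev Inequality; see Figalli and Zhang [7].

\textit{Proof of Theorem \ref{GlobThm}:} Perturbation from a parameter at which symmetry is known is a familiar strategy; see for instance [5]. Here the function spaces vary with $p$. We use the analytic family from the proof of the Riesz-Thorin Theorem to carry near extremals to the exponent $p_0$, where Theorem \ref{BEThm} applies.

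\textit{Proof of Theorem \ref{ThreeThm}:} At $p=p_*$ the second variation has an additional null direction. Its slow decay produces a term of order $\varepsilon^{21/8}$ in the dual problem, and we compute the sign of that term.

\subsection{Two Applications}

The function constructed in the proof of Theorem \ref{BreakThm} has a positive Laplacian. By Theorem \ref{RadThm}, it follows that Talenti's inequality (\ref{Tal}) fails in $\R^n$, even for positive $\phi$, whenever $3n/(n-1)<q<\infty$.

The dual form of (\ref{Sob}) is
\begin{equation}\label{Dual}
S_p\|\psi\|_{p'}\leq\|X\|_{q'}\qquad\text{whenever }\psi\in L^{p'},\ X\in L^{q'}(\R^n;\R^n),\text{ and }\Delta\psi=\operatorname{div}X\,.
\end{equation}
Here $p'$ is the Sobolev exponent of $q'$. The function $h$ in (\ref{EL}) below is the Aubin-Talenti extremal for $\dot W^{1,q'}$, and (\ref{EL}) shows that $\Srad_p=\|\nabla h\|_{q'}/\|h\|_{p'}$. So Theorem \ref{GlobThm} says that, for $q'$ slightly below $2$, the sharp Sobolev Inequality remains true when $\nabla\psi$ is replaced by any vector field with the same divergence. Theorem \ref{BreakThm} says that this is false for $1<q'<3n/(2n+1)$.

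\section{The Second Variation in Logarithmic Coordinates}

Put $r=|x|$, $\hat x=x/r$, and $v=1+r^q$. Since $(m+1)p=n$, we have
\[
w:=|\nabla U|=rv^{-m}\,,\qquad f:=\Delta U=nv^{-m-1}\,,\qquad h:=f^{p-1}=n^{p-1}v^{m+1-n}\,.
\]
Differentiating $h$ gives the Euler-Lagrange equation
\begin{equation}\label{EL}
\nabla h=-\Lambda w^{q-2}\nabla U\,,\qquad\text{so that}\qquad\int h\phi=\Lambda\int w^{q-2}\,\nabla U\cdot K\phi\quad\text{for }\phi\in L^p\,.
\end{equation}
The second identity holds for $\phi\in\Delta C_c^\infty$ by integration by parts, and in general by density. Taking $\phi=f$ gives $E:=\|f\|_p^p=\Lambda\|w\|_q^q$. For a function $\phi$ and a vector field $X$, define
\[
\|\phi\|_*^2:=(p-1)\int f^{p-2}\phi^2\,,\qquad B[X]:=\Lambda\int w^{q-2}\big(|X|^2+(q-2)(X\cdot\hat x)^2\big)\,.
\]
The second variation at $U$ in the direction $g$ is governed by $\|\Delta g\|_*^2-B[\nabla g]$.

We use the variable $t=\ln r$, and a dot denotes $\mathrm d/\mathrm dt$. Set
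\begin{gather*}
s:=r^q/v\in(0,1)\,,\qquad\mu:=s(1-s)\,,\qquad\omega:=r^{n-2}v^{2-n}\,,\\
N:=n(n+q)\,,\qquad\tau:=3n-2-(n-2)q\,.
\end{gather*}
Then $\dot s=q\mu$, and $\omega$ decays exponentially as $t\to\pm\infty$. We also need four affine functions of $s$:
\begin{align*}
a&:=\dot w/w=1-ns\,,&P&:=n-2+2a=n(1-2s)\,,\\
\sigma&:=\dot\omega/\omega=(n-2)(1-qs)\,,&b&:=2P-\sigma=(n+2)(1-s)-\tau s\,.
\end{align*}
Direct calculation shows that
\begin{equation}\label{Ric}
\dot a+a^2+(n-2)a-(n-1)=-N\mu\,,\qquad\frac{\mathrm d}{\mathrm dt}(\omega\mu)=(n-2+qa)\,\omega\mu\,.
\end{equation}
Call a smooth function $\eta(t)$ \textit{admissible} if $\omega(\eta^2+\dot\eta^2+\ddot\eta^2)$ decays exponentially as $t\to\pm\infty$. For such functions, none of the integrations by parts below produces a boundary term. Integrals containing $\omega$ are taken over $\R$ with respect to $\mathrm dt$.

\begin{lm}\label{IdLm}
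Let $Y$ be a spherical harmonic of degree $\ell\geq1$ with $\int_{\Sp^{n-1}}Y^2=1$, and put $\kappa:=\ell(\ell+n-2)-(n-1)$. If $\eta$ is admissible and $g=w\eta Y$, then
\begin{equation}\label{J}
\frac N\Lambda\big(\|\Delta g\|_*^2-B[\nabla g]\big)=J_\kappa(\eta):=\int\omega(\ddot\eta+P\dot\eta-\kappa\eta)^2+N\int\omega\mu\big[(3-q)\dot\eta^2+\kappa\eta^2\big]\,.
\end{equation}
\end{lm}

\begin{proof}
Let $L\eta=\ddot\eta+P\dot\eta-\kappa\eta$. The first identity in (\ref{Ric}) gives
\begin{equation}\label{Lap}
\Delta g=\frac w{r^2}(L\eta-N\mu\eta)Y\,.
\end{equation}
We have $\Lambda=(p-1)n^{p-2}N$, $f^{p-2}w^2r^{n-4}=n^{p-2}\omega$, and $w^qr^{n-2}=\omega\mu$. Therefore
\begin{equation}\label{AB}
\|\Delta g\|_*^2=\frac\Lambda N\int\omega(L\eta-N\mu\eta)^2\,,\qquad B[\nabla g]=\Lambda\int\omega\mu\big[(q-1)(\dot\eta+a\eta)^2+(\kappa+n-1)\eta^2\big]\,.
\end{equation}
By the second identity in (\ref{Ric}),
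\[
-2\int\omega\mu\,\eta L\eta=\int\omega\mu\big[2\dot\eta^2+2(q-2)a\eta\dot\eta+2\kappa\eta^2\big]\,.
\]
Expanding the squares in (\ref{AB}), we find that the left hand side of (\ref{J}) equals
\[
J_\kappa(\eta)+N\int\omega\mu\big[-2a\eta\dot\eta+\big(N\mu-(q-1)a^2-(n-1)\big)\eta^2\big]\,.
\]
Finally, $-2\int\omega\mu\,a\eta\dot\eta=\int\omega\mu\,(\dot a+(n-2)a+qa^2)\eta^2$, so the last integral vanishes by (\ref{Ric}).
\end{proof}

When $\ell=1$ we have $\kappa=0$, and $J_0(\eta)$ depends only on $\dot\eta$. We can then complete a square.

\begin{lm}\label{SqLm}
Let $\eta$ be admissible and $y=\dot\eta$. For $\beta=b$ and for $\beta=(n+2)(1-s)$,
\begin{equation}\label{Sq}
J_0(\eta)=\int\omega\big(\dot y+(P-\beta)y\big)^2+c_\beta\int\omega\mu\,y^2\,,
\end{equation}
where
\[
c_\beta=\begin{cases}(n+2q)\big(3n-(n-1)q\big)&\text{if }\beta=b\,,\\-(q-2)(nq-2n+2)&\text{if }\beta=(n+2)(1-s)\,.\end{cases}
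\]
\end{lm}

\begin{proof}
Since $2\int\omega\beta y\dot y=-\int\omega(\dot\beta+\sigma\beta)y^2$, we have
\[
\int\omega(\dot y+Py)^2=\int\omega\big(\dot y+(P-\beta)y\big)^2+\int\omega\big[\beta(b-\beta)-\dot\beta\big]y^2\,.
\]
The expression in square brackets is $q(n+2+\tau)\mu$ in the first case and $(n+2)(q-\tau)\mu$ in the second. Adding $N(3-q)$ to these coefficients gives, respectively,
\[
3n^2-(n^2-7n)q-2(n-1)q^2\qquad\text{and}\qquad-nq^2+(4n-2)q-4n+4\,,
\]
which factor as stated.
\end{proof}

\section{Proof of Theorem \ref{BreakThm}}

Let $q>3n/(n-1)$. Both values of $c_\beta$ are then negative. Choose $\beta=b$ if $\tau\geq0$, and $\beta=(n+2)(1-s)$ if $\tau<0$. Let $y_\beta$ be a positive solution of $\dot y=(\beta-P)y$. In either case,
\[
\frac{\mathrm d}{\mathrm dt}\ln(\omega y_\beta^2)=2\beta-b=(n+2)(1-s)-|\tau|s\,.
\]
So we may normalize $y_\beta$ to have $\omega y_\beta^2=s^{(n+2)/q}(1-s)^{|\tau|/q}\leq1$.

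Fix $\chi\in C_c^\infty(\R)$ with $\chi(0)=1$, and put $\eta_R(t)=-\int_t^\infty\chi(t'/R)y_\beta(t')\dd t'$. By (\ref{Sq}),
\[
J_0(\eta_R)\leq\frac1R\int_\R(\chi')^2+c_\beta\int\omega\mu\,y_\beta^2\,\chi(t/R)^2\,,
\]
which is negative for large $R$. Fix such an $R$, and let $g=w\eta_RY$, with $Y$ a normalized multiple of $\hat x_1$. This function has compact support and is a multiple of $x_1v^{-m}$ near the origin. Hence $g\in C_c^2(\R^n)$.

Since $f>0$ and $q>2$, both norms of $U+\varepsilon g$ have second order expansions in $\varepsilon$. The linear terms vanish because $g$ is odd in $x_1$. Using $E=\Lambda\|w\|_q^q$ and Lemma \ref{IdLm}, we get
\[
\ln\frac{\|\Delta(U+\varepsilon g)\|_p}{\|\nabla(U+\varepsilon g)\|_q}=\ln\Srad_p+\frac{\varepsilon^2}{2E}\big(\|\Delta g\|_*^2-B[\nabla g]\big)+o(\varepsilon^2)<\ln\Srad_p
\]
for small $\varepsilon\neq0$. This proves Theorem \ref{BreakThm}. Note also that $f+\varepsilon\Delta g>0$ for small $\varepsilon$, as claimed in subsection 1.6.

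\section{$T_p$ Is a Compact Operator}

In this section and the next two, $p_0\leq p<p_*$. Thus $2\leq q<3n/(n-1)$, and
\begin{equation}\label{tau}
\tau>\frac{n+2}{n-1}>1\,.
\end{equation}
Let $\cH$ be the Hilbert space of functions with $\|\phi\|_*<\infty$. In order to compare different values of $p$, we transfer $K$ to unweighted spaces by setting
\[
T_p:=w^{(q-2)/2}\,K\,f^{(2-p)/2}:L^2(\R^n)\to L^2(\R^n;\R^n)\,.
\]

\begin{lm}\label{CptLm}
$T_p$ is compact, and $p\mapsto T_p$ is continuous in the operator norm on $[p_0,p_*)$.
\end{lm}

\begin{proof}
Write $\langle x\rangle=(1+|x|^2)^{1/2}$. For $1<\lambda<n$, we have $\int|x-y|^{1-n}\langle y\rangle^{-\lambda}\dd y\leq C\langle x\rangle^{1-\lambda}$. Schur's test with the function $\langle x\rangle^{-n/2}$ therefore shows that the kernel
\[
k_\rho(x,y)=\langle x\rangle^{\rho-1}|x-y|^{1-n}\langle y\rangle^{-\rho}\,,\qquad1-\frac n2<\rho<\frac n2\,,
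\]
defines a bounded operator on $L^2$. This is a form of the Stein-Weiss Inequality [13].

The kernel of $T_p$ is bounded in modulus by $C\langle x\rangle^{-\alpha_1}|x-y|^{1-n}\langle y\rangle^{-\alpha_2}$, where
\[
\alpha_1=\frac{(n-1)(q-2)}2\geq0\,,\qquad\alpha_2=n-\frac{(n-2)q}2=1-\frac n2+\frac\tau2\,,\qquad\alpha_1+\alpha_2=1+\frac q2\,.
\]
By (\ref{tau}), and because $n\geq3$, we can choose $\rho$ with $\max\{1-\alpha_1,1-n/2\}<\rho<\min\{\alpha_2,n/2\}$. The kernel of $T_p$ is then bounded by $C\langle x\rangle^{-\theta}k_\rho(x,y)\langle y\rangle^{-\theta}$ for some $\theta>0$. The same bound holds for all nearby exponents in $[p_0,p_*)$.

It follows that $1_{B_R}T_p1_{B_R}\to T_p$ in norm as $R\to\infty$, locally uniformly in $p$. The truncated operator is the fixed compact operator $1_{B_R}K1_{B_R}$, multiplied on each side by a bounded function. These multiplication operators are self-adjoint and strongly continuous in $p$. Hence the truncated operator is compact and norm continuous in $p$, and so is $T_p$.
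\end{proof}

\section{The Nullspace of the Second Variation}

By Lemma \ref{CptLm}, the quadratic form $Q(\phi):=\|\phi\|_*^2-B[K\phi]$ is a compact perturbation of the squared norm of $\cH$. Let
\[
\cZ:=\operatorname{span}\{f,\ x\cdot\nabla f,\ \partial_1f,\dots,\partial_nf\}\,.
\]
This is the tangent space of $\Delta M$ at $f$. Each of its elements is bounded by a multiple of $f$, so $\cZ\subset\cH$.

\begin{thm}\label{GapThm}
There is some $\gamma\in(0,1)$ such that $B[K\phi]\leq(1-\gamma)\|\phi\|_*^2$ for all $\phi\in\cH$ orthogonal to $\cZ$. The same $\gamma$ can be used for all $p$ in a compact subset of $[p_0,p_*)$.
\end{thm}

\begin{proof}
It suffices to show that $Q(\phi)>0$ for all nonzero $\phi\perp\cZ$. Indeed, the supremum of $B[K\phi]/\|\phi\|_*^2$ over $\cZ^\perp$ is attained, by compactness. It is continuous in $p$, by Lemma \ref{CptLm} and because the given basis of $\cZ$, multiplied by $f^{(p-2)/2}$, depends continuously on $p$ in $L^2$.

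By rotation invariance, both $Q$ and $\|\cdot\|_*^2$ are diagonal with respect to an expansion in orthonormal spherical harmonics, and $\cZ$ splits accordingly. So we may treat one harmonic at a time.

\textit{\underline{Step 1:} Radial functions.} By density, we may take a radial $\phi\in C_c^\infty(\R^n\setminus\{0\})$ orthogonal to $\cZ$. Write $K\phi=\xi(s)\nabla U$. The function $\xi$ vanishes near $s=0$ and is a multiple of $s^{-m}$ near $s=1$, so it is smooth on $[0,1]$. Taking the divergence gives
\[
\phi=\frac fm\,(m\xi+s\xi_s)\,.
\]
Let $\mathrm d\nu=s^m(1-s)^{n-m-2}\dd s$ and $c_0=|\Sp^{n-1}|/q$. On radial functions,
\[
w^q\dd x=c_0\dd\nu\,,\qquad f^p\dd x=c_0n^ps^{m-1}(1-s)^{n-m-1}\dd s\,.
\]
An integration by parts gives
\[
\int_0^1(m\xi+s\xi_s)^2s^{m-1}(1-s)^{n-m-1}\dd s=\int\mu\xi_s^2\dd\nu+m(n-m-1)\int\xi^2\dd\nu\,.
\]
Since $(p-1)n^p=\Lambda m/(m+1)$ and $q-1=(n-m)/m$, we obtain
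\begin{equation}\label{RadQ}
Q(\phi)=\frac{c_0\Lambda}{m(m+1)}\left(\int\mu\xi_s^2\dd\nu-n\int\xi^2\dd\nu\right)\,.
\end{equation}
The radial part of $\cZ$ is spanned by $(1-s)^if$, $i=0,1$. Orthogonality to these functions reads
\[
0=\int_0^1(1-s)^{n-m-1+i}(s^m\xi)_s\dd s=(n-m-1+i)\int(1-s)^i\xi\dd\nu\,.
\]
The form $\int\mu\xi_s^2\dd\nu$ is diagonalized in $L^2(\nu)$ by the Jacobi polynomials, with eigenvalue $j(j+n-1)$ in degree $j$; see Chapter IV of [14]. As $\xi$ is orthogonal to the polynomials of degree at most one, $\int\mu\xi_s^2\dd\nu\geq2(n+1)\int\xi^2\dd\nu$. By (\ref{RadQ}), $Q(\phi)\geq cB[K\phi]$, and hence $Q(\phi)\geq\frac c{1+c}\|\phi\|_*^2$, for some $c>0$.

\textit{\underline{Step 2:} Reduction to Lemma \ref{IdLm} for $\ell\geq1$.} Let $\phi=\phi_0(r)Y$, with $\phi_0\in C_c^\infty(0,\infty)$. The decaying solution of $\Delta g=\phi$ is a multiple of $r^\ell Y$ near the origin and of $r^{2-n-\ell}Y$ near infinity. So $g=w\eta Y$, where $\eta$ is a multiple of $r^{\ell-1}v^m$ near the origin and of $r^{1-\ell}s^{-m}$ near infinity. Thus $\eta$ is admissible, and $Q(\phi)=\frac\Lambda NJ_\kappa(\eta)$.

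By (\ref{AB}) and Lemma \ref{CptLm}, $\int\omega\mu(\dot\eta^2+\eta^2)\leq C\|\phi\|_*^2$. The map $\phi\mapsto\eta$ therefore extends continuously to all $\phi_0(r)Y\in\cH$. The relation $\phi=\Delta(w\eta Y)$ persists in the sense of distributions on $\R^n\setminus\{0\}$, and so does any lower bound for $Q(\phi)$ by a multiple of $\int\omega\mu\dot\eta^2$ or of $\int\omega\mu\eta^2$.

\textit{\underline{Step 3:} Degree one.} Take $\beta=b$ in Lemma \ref{SqLm}. Since $q<3n/(n-1)$, we get $Q(\phi)\geq c\int\omega\mu\dot\eta^2$ with $c>0$. If $Q(\phi)=0$, then $\eta$ is constant. But $wY$ is a linear combination of the $\partial_iU$, so in that case $\phi\in\cZ$.

\textit{\underline{Step 4:} Degree at least two.} Now $\kappa\geq n+1$. We claim that $J_\kappa(\eta)\geq c\int\omega\mu\eta^2$ for some $c>0$, which will finish the proof. If $q\leq3$, this is immediate from (\ref{J}).

Suppose that $3<q<3n/(n-1)$, and put $\zeta=\sqrt\omega\,\eta$. Then
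\[
-2\int\omega\,\eta(\ddot\eta+P\dot\eta)=2\int\omega\big[\dot\eta^2+(\sigma-P)\eta\dot\eta\big]=\int_\R\Big[2\dot\zeta^2+\Big(\dot P+\frac{\sigma b}2\Big)\zeta^2\Big]\dd t\,.
\]
Expanding (\ref{J}) in powers of $\kappa$, and using $J_0\geq0$, we find that
\[
J_\kappa(\eta)\geq\kappa\int\omega W\eta^2\,,\qquad W:=\kappa+N\mu+\dot P+\frac{\sigma b}2\,.
\]
Since $\dot P=-2nq\mu$ and $\sigma=(n-2)\big((1-s)-(q-1)s\big)$,
\[
W=\kappa+\frac{n^2-4}2(1-s)^2+\big(4n-4-(3n-4)q\big)\mu+\frac{(n-2)(q-1)\tau}2s^2\,.
\]
We use $\kappa\geq(n+1)\big((1-s)^2+2\mu+s^2\big)$, $(3n-4)q\leq9n-3$, and $(q-1)\tau\geq2$, the last by (\ref{tau}). This gives
\[
W\geq\frac{n^2+2n-2}2(1-s)^2-(3n-1)s(1-s)+(2n-1)s^2\,.
\]
This quadratic form in $(1-s,s)$ is positive definite, because
\[
2(n^2+2n-2)(2n-1)-(3n-1)^2=4n^3-3n^2-6n+3>0\,.
\]
So $W$ is bounded below by a positive constant, and the claim follows.
\end{proof}

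\section{Proof of Theorem \ref{LocThm}}

We prove a sequential statement that allows the exponent to vary, as needed for Theorem \ref{GlobThm}.

\begin{prop}\label{SeqProp}
Let $\bar p,p_j\in[p_0,p_*)$, and assume that either
\[
\text{(i) }\ p_j\to\bar p<2\,,\qquad\text{or}\qquad\text{(ii) }\ p_j=\bar p\geq2\text{ for all }j\,.
\]
Let $u_j\in\dot W^{2,p_j}$ satisfy $\|\Delta u_j\|_{p_j}=1$, and suppose that $\delta_j:=\delta(u_j,M)$, computed with the exponent $p_j$, is positive and tends to zero. Then
\[
\liminf_{j\to\infty}\ \delta_j^{-\max\{2,\bar p\}}\big(1-\Srad_{p_j}\|\nabla u_j\|_{q_j}\big)>0\,.
\]
\end{prop}

\begin{proof}
We drop the index $j$. The objects $p,q,f,w,\cZ$, and so on, depend on $j$, but the constants $c$ and $C$ do not.

\textit{\underline{Step 1:} Arrange orthogonality.} For $z=(c,\lambda,x_0)$, let $R_z\phi=c\,\phi(\lambda\,\cdot+x_0)$, and put $z_0=(1,1,0)$. Applying $R_z$ to $\Delta u$, with $c\neq0$, changes neither $\|\nabla u\|_q/\|\Delta u\|_p$ nor $\delta(u,M)/\|\Delta u\|_p$. So we may give up the normalization and assume that $\Delta u=f+\phi$, with $\|\phi\|_p\to0$.

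Let $Z_i$ be the partial derivatives of $R_zf$ at $z_0$. They form the given basis of $\cZ$, and the functions $f^{p-2}Z_i$ are bounded in $L^{p'}$. The map
\[
\Psi(z)=\Big(\int f^{p-2}Z_i\,\big(R_z(f+\phi)-f\big)\Big)_i
\]
is continuous, and $\Psi(z)=G(z-z_0)+o(|z-z_0|)+O(\|\phi\|_p)$, uniformly in $j$. Here $G$ is the Gram matrix of the $Z_i$, whose inverse is bounded. Thus $z\mapsto z-G^{-1}\Psi(z)$ maps a ball of radius $C\|\phi\|_p$ about $z_0$ into itself, and by Brouwer's theorem $\Psi$ has a zero in this ball. Applying the corresponding $R_z$, we may assume that
\begin{equation}\label{Orth}
\Delta u=f+\phi\,,\qquad c\,\delta_j\leq\|\phi\|_p\to0\,,\qquad\int f^{p-2}Z\phi=0\quad\text{for all }Z\in\cZ\,.
\end{equation}

\textit{\underline{Step 2:} Expand $\|\Delta u\|_p^p$.} Let $D(z)=|1+z|^p-1-pz$ for $z\in\R$, and define $\varepsilon>0$ by
\begin{equation}\label{Eps}
\frac p2\,\varepsilon^2:=\int f^pD(\phi/f)=\|\Delta u\|_p^p-E\,.
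\end{equation}
Then $\varepsilon\to0$. Fix a small $\theta>0$, and split $\phi=\phi_1+\phi_2$, where $\phi_1=\phi\,1_{\{|\phi|\leq\theta f\}}$. We have $D(z)\geq(1-C\theta)\frac{p(p-1)}2z^2$ for $|z|\leq\theta$, and $D(z)\geq c_\theta|z|^p$ for $|z|>\theta$. Hence
\begin{equation}\label{Split}
\|\phi_1\|_*^2\leq(1+C\theta)\varepsilon^2\,,\qquad\|\phi_2\|_p^p\leq C_\theta\varepsilon^2\,.
\end{equation}
We claim that
\begin{equation}\label{Neg}
B[K\phi_2]=o(\varepsilon^2)\,,\qquad\int f^{p-2}Z_i\phi_2=o(\varepsilon)\,,\qquad\|\phi\|_p^{\max\{2,\bar p\}}\leq C\varepsilon^2\,.
\end{equation}

In case (i), (\ref{Split}) gives $\|\phi_2\|_p=o(\varepsilon)$. The first two claims then follow from H\"older's Inequality and the boundedness of $K:L^p\to L^q$. H\"older's Inequality also gives, for any measurable set $A$,
\begin{equation}\label{Hol}
\|\psi1_A\|_p\leq C\|\psi\|_*\Big(\int_Af^p\Big)^{\frac1p-\frac12}\,.
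\end{equation}
In particular $\|\phi_1\|_p\leq C\varepsilon$, which proves the third claim.

In case (ii), $D(z)\geq c(z^2+|z|^p)$. This gives the third claim, and shows that $\phi_2/\varepsilon$ is bounded in $\cH$. Since $\|\phi\|_p\to0$, the set $\{|\phi|>\theta f\}$ meets each fixed ball in a set whose measure tends to zero. So $\phi_2/\varepsilon\to0$ weakly in $\cH$, and the first two claims follow from Lemma \ref{CptLm}.

By (\ref{Orth}) and (\ref{Neg}), the orthogonal projection of $\phi_1$ onto $\cZ$ has norm $o(\varepsilon)$. Theorem \ref{GapThm}, (\ref{Split}), and (\ref{Neg}) now yield
\begin{equation}\label{Bbd}
B[K\phi]\leq(1-\gamma)(1+C\theta)\varepsilon^2+o(\varepsilon^2)\,.
\end{equation}

\textit{\underline{Step 3:} Expand $\|\nabla u\|_q^q$.} Let $\Omega=\{|K\phi|>\theta w\}$. Outside $\Omega$, we expand $|\nabla U+K\phi|^q$ to second order, with a remainder of at most $C\theta w^{q-2}|K\phi|^2$. On $\Omega$, each term of the same expansion is at most $C_\theta|K\phi|^q$ in modulus. The linear term integrates to zero, by (\ref{EL}) and (\ref{Orth}). Thus
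\begin{equation}\label{qExp}
\Lambda\|\nabla u\|_q^q\leq E+\frac q2(1+C\theta)B[K\phi]+C_\theta\int_\Omega|K\phi|^q\,.
\end{equation}
We claim that the last integral is $o(\varepsilon^2)$. In case (ii) this is clear, since $\|K\phi\|_q^q\leq C\varepsilon^{2q/p}$.

Case (i) needs more care, because $q$ may tend to $2$. As $\|K\phi_2\|_q=o(\varepsilon)$ and $q\geq2$, it suffices to show that $\int_\Omega|K\psi|^q\to0$ for $\psi=\phi_1/\varepsilon$. Let $A_R=\{|x|>R\}\cup\{|\psi|>Rf\}$. Since $\|\psi\|_*\leq C$, Chebyshev's Inequality shows that $\int_{A_R}f^p\to0$ as $R\to\infty$, uniformly in $j$. By (\ref{Hol}), the same is true of $\|K(\psi1_{A_R})\|_q$. On the other hand, $|K(\psi-\psi1_{A_R})|\leq C_R\langle x\rangle^{1-n}$. Since $\|K\phi\|_q\to0$, the set $\Omega$ meets each fixed ball in a set whose measure tends to zero. Hence $\int_\Omega\langle x\rangle^{(1-n)q}\leq\int_\Omega\langle x\rangle^{2-2n}\to0$, and the claim is proved.

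\textit{\underline{Step 4:} Conclusion.} Choose $\theta$ small in terms of $\gamma$. By (\ref{Bbd}) and (\ref{qExp}), $\Lambda\|\nabla u\|_q^q\leq E+\frac q2(1-\gamma/2)\varepsilon^2$ for large $j$. Taking roots here and in (\ref{Eps}) gives
\[
\Srad_p\|\nabla u\|_q\leq E^{1/p}\Big(1+\big(1-\tfrac\gamma2\big)\frac{\varepsilon^2}{2E}\Big)\,,\qquad\|\Delta u\|_p=E^{1/p}\Big(1+\frac{\varepsilon^2}{2E}+O(\varepsilon^4)\Big)\,.
\]
The difference is at least $c\varepsilon^2$. By (\ref{Orth}) and (\ref{Neg}), this is at least $c\,\delta_j^{\max\{2,\bar p\}}$.
\end{proof}

Both sides of (\ref{Stab}) vanish when $\delta(u,M)=0$. So Proposition \ref{SeqProp}, applied with a constant sequence of exponents, proves (\ref{Stab}) by contradiction.

It remains to show that the power is optimal. Note first that $R_zf\to f$ in $L^p$ only if $z\to z_0$, since a bounded sequence $R_zf$ whose scale or center degenerates tends weakly to zero. As the $Z_i$ are linearly independent, it follows that $|z-z_0|\leq C\|R_zf-f\|_p$ whenever the right hand side is small. Fix a nonzero $\phi_0\in C_c^\infty(\R^n)$ with $\phi_0\notin\cZ$.

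First take $\Delta u=f+\varepsilon\phi_0$. By (\ref{EL}), the left hand side of (\ref{Stab}) is $O(\varepsilon^2)$. Any element of $\Delta M$ within $O(\varepsilon)$ of $f$ has the form $f+Z+o(\varepsilon)$ with $Z\in\cZ$, so $\delta(u,M)\geq c\varepsilon$. Hence the power cannot be less than $2$.

Next take $\Delta u=f+\varepsilon\phi_0(\cdot-x_0)$, and let $|x_0|\to\infty$ with $\varepsilon$ small and fixed. Then $\|\Delta u\|_p^p\to E+\varepsilon^p\|\phi_0\|_p^p$, and $\liminf\|\nabla u\|_q\geq\|\nabla U\|_q$ by weak convergence. So the left hand side of (\ref{Stab}) is eventually at most $C\varepsilon^p$. The elements of $\Delta M$ near $f$ tend uniformly to zero on the support of $\phi_0(\cdot-x_0)$, so eventually $\delta(u,M)\geq\varepsilon\|\phi_0\|_p/2$. Hence the power cannot be less than $p$. This completes the proof of Theorem \ref{LocThm}.

\section{Proof of Theorem \ref{GlobThm}}

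Suppose that the theorem is false. Then there are $p_j\to p_0$, with $p_j\geq p_0$, and $u_j$ with $\|\Delta u_j\|_{p_j}=1$, such that
\begin{equation}\label{Contra}
1-\Srad_{p_j}\|\nabla u_j\|_{q_j}<\delta_j^2/j\,,\qquad\delta_j:=\delta(u_j,M)\in(0,1]\,.
\end{equation}
We will show that $\delta_j\to0$. This contradicts Proposition \ref{SeqProp} in case (i).

\textit{\underline{Step 1:} Transfer to the exponent $p_0$.} Let $\phi_j=\Delta u_j$. By (\ref{Contra}) and the continuity of (\ref{Srad}) in $p$, we have $\liminf\|K\phi_j\|_{q_j}\geq C_n$. Choose vector fields $X_j$ with $\|X_j\|_{q_j'}=1$ and $\int X_j\cdot K\phi_j=\|K\phi_j\|_{q_j}$. For complex $z$ with $1/n<\operatorname{Re}z<1$, set
\[
\phi_{j,z}=\frac{\phi_j}{|\phi_j|}\,|\phi_j|^{p_jz}\,,\qquad X_{j,z}=\frac{X_j}{|X_j|}\,|X_j|^{q_j'(1+\frac1n-z)}\,,\qquad\Phi_j(z)=\int X_{j,z}\cdot K\phi_{j,z}\,,
\]
where $\phi_{j,z}$ and $X_{j,z}$ are zero wherever $\phi_j$ and $X_j$, respectively, vanish. If $\operatorname{Re}z=1/p$, then $\|\phi_{j,z}\|_p=\|X_{j,z}\|_{q'}=1$. So the $\Phi_j$ are uniformly bounded on a fixed disc about $1/p_0$. They are analytic there, being bounded pointwise limits of the entire functions obtained by restricting $\phi_j$ and $X_j$ to the sets where their moduli lie in $[1/R,R]$. By Cauchy's estimate,
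\[
|\Phi_j(1/p_j)-\Phi_j(1/p_0)|\leq C|p_j-p_0|\to0\,.
\]
Hence the real functions $\tilde\phi_j:=\phi_{j,1/p_0}$ satisfy $\|\tilde\phi_j\|_{p_0}=1$ and $\liminf\|K\tilde\phi_j\|_2\geq C_n$.

\textit{\underline{Step 2:} Compactness at $p_0$.} Let $\psi_j=(-\Delta)^{-1}\tilde\phi_j/\|K\tilde\phi_j\|_2$. Then $\|\nabla\psi_j\|_2=1$, and
\[
\|K\tilde\phi_j\|_2=\int\tilde\phi_j\psi_j\leq\|\psi_j\|_{2n/(n-2)}\leq C_n\,.
\]
So all these quantities tend to $C_n$. By Theorem \ref{BEThm}, after translations, norm preserving dilations, and changes of sign, $\psi_j$ converges in $\dot H^1$ to a positive multiple $\psi$ of $(1+|x|^2)^{-(n-2)/2}$. These operations correspond to symmetries of $\phi_j$ that leave $\delta_j$ unchanged. Now $\int\tilde\phi_j\psi\to\|\psi\|_{p_0'}$. By uniform convexity, $\tilde\phi_j$ converges in $L^{p_0}$ to $F_0$, the positive multiple of $(1+|x|^2)^{-(n+2)/2}$ with norm one.

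\textit{\underline{Step 3:} Transfer back.} Put $\lambda_j=p_0/p_j\leq1$, so that $\phi_j=\operatorname{sgn}(\tilde\phi_j)|\tilde\phi_j|^{\lambda_j}$. The function $z\mapsto\operatorname{sgn}(z)|z|^{\lambda_j}$ is H\"older continuous on $\R$ with exponent $\lambda_j$ and constant $2$. Therefore
\[
\|\phi_j-F_0^{\lambda_j}\|_{p_j}\leq2\|\tilde\phi_j-F_0\|_{p_0}^{\lambda_j}\to0\,.
\]
Let $F_j$ be the function $f/\|f\|_{p_j}$ for the exponent $p_j$. Both $F_j$ and $F_0^{\lambda_j}$ tend to $F_0$ pointwise, and their $p_j$-th powers are at most $C\langle x\rangle^{-2n}$. By dominated convergence, $\|F_j-F_0^{\lambda_j}\|_{p_j}\to0$. Thus $\delta_j\leq\|\phi_j-F_j\|_{p_j}\to0$, and Theorem \ref{GlobThm} is proved.

\section{Proof of Theorem \ref{ThreeThm}}

The set of $p$ for which $S_p<\Srad_p$ is open, because the strict inequality is witnessed by a function in $C_c^\infty$, whose quotient is continuous in $p$. In view of Theorems \ref{BreakThm} and \ref{LocThm}, it suffices to prove the strict inequality for
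\[
n=3\,,\qquad p=\frac95\,,\qquad q=\frac92\,,\qquad p'=\frac94\,,\qquad\tau=\frac52\,.
\]

\textit{\underline{Step 1:} Construct a competitor for the dual inequality.} The function $y=r^2v^{-1/3}$ solves $\dot y=(b-P)y$. Let $\eta(t)=\int_{-\infty}^ty$ and $g=w\eta Y$, with $Y$ a normalized multiple of $\hat x_1$. The functions $\eta,\dot\eta,\ddot\eta$ are $O(\min\{r^2,r^{1/2}\})$, and $\omega=r/v$. So $\eta$ is admissible, and $|\nabla g|\leq Cw$.

Since $c_b=0$, formula (\ref{Sq}) expresses $J_0$ as the integral of a square that vanishes at $\eta$. Hence
\begin{equation}\label{Null}
\|\Delta g\|_*^2=B[\nabla g]\,.
\end{equation}
Moreover, by polarization, the bilinear form of $\|\Delta\cdot\|_*^2-B[\nabla\cdot]$ vanishes on the pair $(g,\tilde g)$ for every $\tilde g\in C_c^\infty(\R^3)$. Indeed, only the $Y$ component of $\tilde g$ contributes, and it has the form $w\tilde\eta Y$ with $\tilde\eta$ admissible. In other words, $\Delta k=\operatorname{div}X_1$, where
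\[
k:=(p-1)f^{p-2}\Delta g\,,\qquad X_1:=-\Lambda w^{q-2}\big(\nabla g+(q-2)(\nabla g\cdot\hat x)\hat x\big)\,.
\]
By (\ref{Lap}) and the equation for $y$,
\[
\frac kh=\Theta(r)Y\,,\qquad\Theta=\frac{(p-1)v}{3r}\,(by-N\mu\eta)\,.
\]
The function $\Theta$ is bounded near the origin, and $\Theta(r)/r^4$ tends to a nonzero limit $c_1$ at infinity. Since $h=O(r^{-6})$, we have $k\in L^{p'}$. With $X_0:=\nabla h$, inequality (\ref{Dual}) gives
\begin{equation}\label{Comp}
S_p\leq\frac{\|X_0+\varepsilon X_1\|_{q'}}{\|h+\varepsilon k\|_{p'}}\,.
\end{equation}
At $\varepsilon=0$, the right hand side equals $\Srad_p$.

\textit{\underline{Step 2:} Expand the two norms.} Since $|X_1|\leq C|X_0|$, Taylor's formula applies to the numerator. The linear term is odd in $x_1$, and $(q'-1)(q-1)=1$. We obtain
\begin{equation}\label{Num}
\|X_0+\varepsilon X_1\|_{q'}^{q'}=\|X_0\|_{q'}^{q'}\Big(1+\frac{q'\varepsilon^2}{2E}B[\nabla g]+O(\varepsilon^3)\Big)\,.
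\end{equation}
For the denominator, let $H(z)=|1+z|^{p'}-1-p'z-\frac{p'(p'-1)}2z^2$. Then
\begin{equation}\label{Den}
\|h+\varepsilon k\|_{p'}^{p'}=E+\frac{p'\varepsilon^2}2\|\Delta g\|_*^2+\int f^pH(\varepsilon\Theta Y)\,.
\end{equation}
We have $|H(z)|\leq C\min\{|z|^3,|z|^{9/4}\}$, and $f^p\sim3^pr^{-27/2}$ at infinity. The unit ball contributes $O(\varepsilon^3)$ to the last integral. On its complement, we take $\varepsilon>0$ and substitute $r=\varepsilon^{-1/4}\rho$. After dividing by $\varepsilon^{21/8}$, the radial integrand is dominated by $C\min\{\rho^{1/2},\rho^{-5/2}\}$. Therefore
\begin{equation}\label{Lim}
\lim_{\varepsilon\downarrow0}\varepsilon^{-21/8}\int f^pH(\varepsilon\Theta Y)=3^p\int_{\Sp^2}\int_0^\infty\rho^{-23/2}H(c_1\rho^4Y)\dd\rho=\frac{3^p}8\,I\int_{\Sp^2}|c_1Y|^{21/8}\,,
\end{equation}
where we paired antipodal points, and
\[
I:=\int_0^\infty z^{-29/8}\big(H(z)+H(-z)\big)\dd z\,.
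\]

\textit{\underline{Step 3:} Show that $I>0$.} The function $H(z)+H(-z)$ is $O(z^4)$ at the origin and $O(z^{9/4})$ at infinity, with corresponding bounds on its derivatives. Its second derivative is locally absolutely continuous. Integrating by parts three times, we find that $I$ is a positive multiple of
\[
\int_0^\infty z^{-5/8}(1+z)^{-3/4}\dd z-\int_0^1z^{-5/8}(1-z)^{-3/4}\dd z+\int_1^\infty z^{-5/8}(z-1)^{-3/4}\dd z\,.
\]
The substitution $z\mapsto1/z$ shows that the last two integrals are equal. Hence $I>0$.

We now insert (\ref{Num}), (\ref{Den}), and (\ref{Lim}) into (\ref{Comp}). The terms of order $\varepsilon^2$ cancel by (\ref{Null}), and we are left with
\[
S_p\leq\Srad_p\big(1-c\,\varepsilon^{21/8}+o(\varepsilon^{21/8})\big)
\]
for some $c>0$. Taking $\varepsilon$ small proves Theorem \ref{ThreeThm}.

\end{document}
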